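\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}

\title[Gluing four elliptic curves]
{Genus-$4$ Jacobians glued from four elliptic curves\\ along their $3$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Glue four elliptic curves along their $3$-torsion, in such a way that the
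product of any two of them embeds in the resulting principally polarized
fourfold.  We determine when this fourfold is a Jacobian.  In every
characteristic other than $2$ and~$3$, it is one exactly when the Hesse
parameters of the four curves are distinct and their cross-ratio is a primitive
sixth root of unity.

The genus-$4$ curves so obtained form a three-dimensional family.  Over $\CC$
all of them have a vanishing theta constant, although a very general one has no
nontrivial automorphism.  The proof restricts the Schottky form to a product of
four modular curves and identifies the restriction by means of the invariant
theory of binary quartics.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

An \emph{$n$-gluing} of elliptic curves $E_1,\ldots,E_g$ is the quotient of
their product by a maximal isotropic subgroup of its $n$-torsion.  It carries a
natural principal polarization, and the \emph{gluing problem} asks when it is
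the Jacobian of a smooth curve.  For $g=2$ the construction was studied by Frey
and Kani~\cite{FreyKani}, and Kani~\cite{Kani} solved the problem.  Equations
for the curves are given in~\cite{HLP} for $n=2$ and in~\cite{BHLS} for $n=3$.
Howe, Lepr\'evost, and Poonen~\cite{HLP} also treated the case $g=3$, $n=2$.

In dimension at most $3$ the only geometric obstruction is that the
polarization may decompose.  In dimension $4$ the Jacobians form a hypersurface,
so the four elliptic curves must satisfy an equation.  Explicit families of
completely split genus-$4$ Jacobians have usually been found by starting from
curves with automorphisms (see for
instance~\cite{Howe,Ohashi,PaulhusRojas}), so that this equation never has to be
written down.  Kirschmer, Narbonne, Ritzenthaler, and Robert~\cite{KNRR} test
individual fourfolds over finite fields by computing their theta constants.  A
$2$-gluing of four elliptic curves is never a Jacobian
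(Remark~\ref{R:two}), so the first case of the problem in dimension $4$ is
$n=3$.  We know of no published criterion in closed form for this case.

In this paper we solve the problem for the $3$-gluings into which every product
$E_i\times E_j$ embeds.  Such a gluing attaches a Hesse parameter $\mu_i$ to
each~$E_i$, and we show that it is a Jacobian if and only if the $\mu_i$ are
distinct and
\[
(\mu_1-\mu_2)^2(\mu_3-\mu_4)^2+(\mu_1-\mu_3)^2(\mu_2-\mu_4)^2
 +(\mu_1-\mu_4)^2(\mu_2-\mu_3)^2=0 .
\]
We state this precisely in Section~\ref{S:gluing}, where we also find the
decomposable gluings, and we prove it in Section~\ref{S:schottky}.  This is not
a solution of the whole gluing problem in dimension~$4$: we do not treat the
remaining $3$-gluings or larger~$n$, and we do not give equations for the
curves.

Finally, in Section~\ref{S:curves} we show that any three elliptic curves have a
common triple cover of genus~$4$, we construct such covers over number fields
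and finite fields, and we show that over $\CC$ the whole family lies in the
theta-null divisor.

\section{Gluing along the \texorpdfstring{$3$}{3}-torsion}
\label{S:gluing}

Let $k$ be an algebraically closed field of characteristic other than $2$
and~$3$, and fix a primitive cube root of unity $\omega\in k$.  A \emph{marking}
of an elliptic curve $E$ over $k$ is an isomorphism
$\alpha\colon\FF_3^2\to E[3]$ that takes the standard basis to a pair of points
with Weil pairing~$\omega$.  Marked curves have a fine moduli scheme
\[
Y(3)=\Spec\ZZ[1/6,\omega]\bigl[\mu,(\mu^3-1)^{-1}\bigr],
\]
with universal curve $x^3+y^3+z^3=3\mu xyz$; see~\cite{AD}
and~\cite[\S 2.2]{KatzMazur}.  We call $\mu$ the \emph{Hesse parameter} of
$(E,\alpha)$, and we call $1,\omega,\omega^2,\infty$ the \emph{cusps}.  Two
marked curves are isomorphic exactly when their parameters agree.  In
particular, $(E,\alpha)$ and $(E,-\alpha)$ have the same parameter.

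Let $B=E_1\times E_2\times E_3\times E_4$, let $G\subset B[3]$ be a maximal
isotropic subgroup, and let $\pi\colon B\to A=B/G$ be the quotient map.  Three
times the product polarization descends to a principal polarization
on~$A$~\cite[Proposition~16.8]{Milne}.  Write $\pi^\dagger\colon A\to B$ for the
adjoint of $\pi$ with respect to the two principal polarizations, so that
$\pi^\dagger\pi=3$ and $\pi\pi^\dagger=3$.  If $A$ is the Jacobian of a
curve~$C$, the components of $\pi^\dagger$ give four maps $C\to E_i$ of
degree~$3$.

We say that the gluing is \emph{uniform} if $\pi$ is injective on
$E_i\times E_j$ for all $i\ne j$.  Equivalently, every nonzero element of $G$
has at least three nonzero coordinates.

\begin{lemma}
\label{L:normal}
The gluing is uniform if and only if there are markings $\alpha_i$ of the $E_i$
such that
\begin{equation}
\label{EQ:G}
G=\bigl\{\bigl(\alpha_1(u),\ \alpha_2(v),\ \alpha_3(u+v),\ \alpha_4(u-v)\bigr)
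 : u,v\in\FF_3^2\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For any markings the group~\eqref{EQ:G} is isotropic of order~$81$, and its
nonzero elements have at least three nonzero coordinates.

Conversely, suppose the gluing is uniform, and use arbitrary markings to
identify each $E_i[3]$ with~$\FF_3^2$.  The projection of $G$ to the first two
factors is injective, hence bijective.  So $G$ consists of the elements
$(u,v,au+bv,cu+dv)$ for some matrices $a,b,c,d$, and uniformity shows that all
four are invertible.  Isotropy gives
\[
1+\det a+\det c=1+\det b+\det d=0
\]
in~$\FF_3$, so all four determinants are~$1$.  After changing the markings of
$E_3$, $E_4$, and~$E_2$ we may assume that $a=b=c=1$.  The elements $(u,0,u,u)$
and $(0,v,v,dv)$ are orthogonal for all $u$ and~$v$, and so $d=-1$.
\end{proof}

From now on the $E_i$ are marked curves with parameters~$\mu_i$, and $G$ is
given by~\eqref{EQ:G}.  Thus $G=T\otimes\FF_3^2$, where
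\[
T=\{(x,y,x+y,x-y):x,y\in\FF_3\}
\]
is the tetracode.  Every nonzero word of $T$ has exactly one zero coordinate,
and each position is the zero of exactly one pair of nonzero words~$\pm t$.  Set
\[
I=(\mu_1-\mu_2)^2(\mu_3-\mu_4)^2+(\mu_1-\mu_3)^2(\mu_2-\mu_4)^2
 +(\mu_1-\mu_4)^2(\mu_2-\mu_3)^2 .
\]
For distinct~$\mu_i$, the equation $I=0$ says that their cross-ratio is
$-\omega$ or~$-\omega^2$, and the quadruple is then called
\emph{equianharmonic}.  If two of the $\mu_i$ coincide, then $I=0$ exactly when
three of them coincide.

\begin{theorem}
\label{T:main}
The principally polarized fourfold $A$ is the Jacobian of a smooth curve if and
only if $\mu_1,\mu_2,\mu_3,\mu_4$ are distinct and equianharmonic.
\end{theorem}

We begin with the cases in which some of the parameters coincide.

\begin{lemma}
\label{L:decomposable}
The polarized variety $A$ is decomposable if and only if three of the $\mu_i$
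are equal.
\end{lemma}

\begin{proof}
Suppose three of the marked curves are isomorphic to $(E,\alpha)$.  Take a word
of $T$ supported on these three positions and lift its entries to
$\{0,\pm1\}$.  This defines an embedding $E\to B$ that takes $E[3]$ into~$G$.
The polarization of $A$ has degree $3\cdot3/9=1$ on the image of~$E$, so $A$ is
decomposable.

Conversely, suppose $e\in\End A$ is a Rosati-symmetric idempotent other than $0$
and~$1$, and put $\Phi=\pi^\dagger e\pi$.  Then $\Phi$ is a matrix of
homomorphisms $\varphi_{ij}\colon E_j\to E_i$ in which $\varphi_{ji}$ is dual
to~$\varphi_{ij}$, so the diagonal entries are integers~$n_j$.  From
$\Phi^2=3\Phi$ we get
\[
\sum_{i\ne j}\deg\varphi_{ij}=n_j(3-n_j),
\]
so $0\le n_j\le3$.  Also $\Phi(B[3])\subset G$, because $\pi\Phi=3e\pi$.

Suppose every $n_j$ is $0$ or~$3$.  Then $\Phi=3\varepsilon$, where
$\varepsilon$ is the projection of $B$ onto some, but not all, of its factors.
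Since $\pi\varepsilon=e\pi$, this projection preserves~$G$.  That is impossible:
if the support of a word of $T$ meets both the factors that are kept and those
that are killed, then its projection has one or two nonzero coordinates.

Therefore some $n_j$ is $1$ or~$2$, and $\sum_{i\ne j}\deg\varphi_{ij}=2$.  For
every nonzero $P\in E_j[3]$ the point $(\varphi_{ij}P)_i$ is a nonzero element
of~$G$, so it has at least three nonzero coordinates.  Hence two of the maps
$\varphi_{ij}$ with $i\ne j$ are isomorphisms, and the third is zero.  The
elements of $G$ that vanish in the position of this third map are the points
$(t_i\alpha_i(v))_i$, for a fixed word~$t$.  It follows that the two
isomorphisms satisfy $\varphi_{ij}\alpha_j=\pm\alpha_i$, and so three of the
parameters are equal.
\end{proof}

\begin{lemma}
\label{L:not}
If $\mu_1=\mu_2$ and $\mu_1,\mu_3,\mu_4$ are distinct, then $A$ is
indecomposable and is not a Jacobian.
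\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{L:decomposable}.  Identify the marked
curves $E_1$ and~$E_2$.  The involution
\[
(P_1,P_2,P_3,P_4)\mapsto(P_2,P_1,P_3,-P_4)
\]
preserves~$G$, so it induces an involution $\sigma$ of the polarized
variety~$A$.  Both eigenspaces of $\sigma$ on the tangent space have
dimension~$2$.  Since $\pi$ identifies $A[2]$ with $B[2]$, the endomorphism
$1+\sigma=1-\sigma$ of $A[2]$ has rank~$2$ over~$\FF_2$.

Suppose $A=\Jac C$.  By Torelli's theorem, $\sigma$ or $-\sigma$ comes from an
involution $s$ of~$C$, and the quotient $C'=C/s$ has genus~$2$.  The double
cover $f\colon C\to C'$ has two branch points, so $f^*\colon\Jac C'\to\Jac C$ is
injective.  By duality $f_*$ is surjective on $2$-torsion.  Thus $1+s=f^*f_*$
has rank~$4$ on $A[2]$, a contradiction.
\end{proof}

\begin{remark}
\label{R:two}
The sixteen sign changes of $B$ preserve every subgroup of $B[2]$.  If a
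$2$-gluing of four elliptic curves were the Jacobian of a curve~$C$, then
$(\ZZ/2\ZZ)^3$ would act faithfully on~$C$.  The point stabilizers would have
order at most~$2$, and the Riemann--Hurwitz formula would make $2g-2=6$
divisible by~$4$.
\end{remark}

\section{The Schottky form}
\label{S:schottky}

In this section we prove Theorem~\ref{T:main}, working first over~$\CC$.  We use
the following theorem of Igusa~\cite{Igusa} and Freitag~\cite{Freitag}: there is
a nonzero Siegel cusp form $J$ of weight $8$ for $\Sp_8(\ZZ)$, the Schottky
form, whose zeros are exactly the period matrices of Jacobians and of products
of Jacobians.  We need no formula for~$J$.  The technique of studying a Siegel
form through its restrictions to modular curves has been developed by Poor and
Yuen~\cite{PoorYuen}.

The next lemma is classical; the term of order $8$ is Poincar\'e's asymptotic
period relation~\cite{Poincare}.  We include the standard argument by Taylor
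coefficients (compare~\cite[\S 3]{EZ}).

\begin{lemma}
\label{L:eight}
Every term in the Taylor expansion of $J(Z)$ in the off-diagonal entries of $Z$
has degree at least~$8$.
\end{lemma}

\begin{proof}
Let $f(Z_{11},\ldots,Z_{44})\prod_{i<j}Z_{ij}^{n_{ij}}$ be a nonzero term of the
least degree~$N$.  Put $n_{ji}=n_{ij}$ and $d_i=\sum_{j\ne i}n_{ij}$.  The copy
of $\SL_2(\ZZ)$ in $\Sp_8(\ZZ)$ belonging to the first coordinate acts by
\[
Z_{11}\mapsto\frac{aZ_{11}+b}{cZ_{11}+d},\qquad
Z_{1j}\mapsto\frac{Z_{1j}}{cZ_{11}+d},\qquad
Z_{ij}\mapsto Z_{ij}-\frac{cZ_{1i}Z_{1j}}{cZ_{11}+d}
\]
for $i,j>1$.  Comparing the terms of degree $N$ in the transformation law
of~$J$, we see that $f$ is modular of weight $8+d_1$ in~$Z_{11}$.  It is a cusp
form because $J$ is.  Hence $8+d_1\ge12$.  The same holds for the other indices,
so $2N=\sum d_i\ge16$.
\end{proof}

Give the curve $\CC/(\ZZ+\tau\ZZ)$ the marking with basis $1/3,\tau/3$, taking
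$\omega$ to be the Weil pairing of these two points.  Its Hesse parameter
$\mu(\tau)$ is a Hauptmodul for~$\Gamma(3)$.  Let $E_i$ correspond to~$\tau_i$,
and put
\[
D=\diag(\tau_1,\tau_2,\tau_3,\tau_4)
\quad\text{and}\quad
M=\begin{pmatrix}
1&0&1&1\\ 0&1&1&-1\\ 1&1&-1&0\\ 1&-1&0&-1
\end{pmatrix}.
\]
The matrix $M$ is symmetric, $M^2=3$, and $M\ZZ^4$ is the inverse image of $T$
in~$\ZZ^4$.  So $A=\CC^4/(M^{-1}\ZZ^4+DM^{-1}\ZZ^4)$, polarized by the Hermitian
form $3(\operatorname{Im}D)^{-1}$.  Changing coordinates by~$M$, we find that
$A$ has period matrix
\[
Z=\tfrac13MDM .
\]
Its off-diagonal entries are given by
\begin{equation}
\label{EQ:off}
\begin{aligned}
3Z_{12}&=\tau_3-\tau_4, & 3Z_{13}&=\tau_1-\tau_3, & 3Z_{14}&=\tau_1-\tau_4,\\
3Z_{34}&=\tau_1-\tau_2, & 3Z_{24}&=\tau_4-\tau_2, & 3Z_{23}&=\tau_2-\tau_3.
\end{aligned}
\end{equation}

\begin{theorem}
\label{T:identity}
Let $\eta$ be the Dedekind eta function and let $\mu_i=\mu(\tau_i)$.  There is a
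nonzero constant $\kappa$ such that
\[
J\bigl(\tfrac13MDM\bigr)
 =\kappa\,I(\mu_1,\mu_2,\mu_3,\mu_4)^2\,
  \prod_{i=1}^4\frac{\eta(\tau_i)^{16}}{\mu_i^3-1}.
\]
\end{theorem}

\begin{proof}
Call the left-hand side $F(\tau_1,\ldots,\tau_4)$.  Given four elements
$\gamma_i$ of $\SL_2(\ZZ)$, collect their entries into diagonal matrices
$a,b,c,d$.  The matrix
\[
\frac13\begin{pmatrix}MaM&MbM\\ McM&MdM\end{pmatrix}
\]
is symplectic.  It acts on $Z$ by replacing each $\tau_i$ with $\gamma_i\tau_i$,
and its factor of automorphy is $\prod(c_i\tau_i+d_i)$.  It is integral whenever
the $\gamma_i$ are congruent to one another modulo~$3$.  Thus $F$ is modular of
weight $8$ for $\Gamma(3)$ in each variable, and is also modular under the
simultaneous action of $\SL_2(\ZZ)$.  The Fourier expansion of $J$ involves only
positive definite matrices, so $F$ tends to $0$ as any one $\tau_i$ tends
to~$i\infty$.  The simultaneous action moves this cusp to all the others, so $F$
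is a cusp form in each variable.

The form $\eta^8$ has weight $4$ for~$\Gamma(3)$.  It has a simple zero at each
cusp and no other zeros.  The quotient of a cusp form of weight $8$ by
$\eta^{16}$ is therefore a rational function of $\mu$ whose poles are simple and
lie at the cusps.  It follows that
\[
F=R(\mu_1,\mu_2,\mu_3,\mu_4)\prod_{i=1}^4\frac{\eta(\tau_i)^{16}}{\mu_i^3-1}
\]
for a polynomial $R$ of degree at most $4$ in each variable.

We claim that $R$ is symmetric.  The group $\GL_2(\FF_3)$ permutes the linear
forms $x$, $y$, $x+y$, $x-y$ up to sign, and it induces every permutation of
them.  So every permutation underlies a signed permutation matrix $P$ that
preserves~$T$.  The matrix $U=M^{-1}PM$ is then integral and orthogonal, and
replacing $D$ with $PDP^{-1}$ replaces $Z$ with $UZU^{t}$.  This does not
change~$J$, which proves the claim.

Next we show that $R$ is invariant under $\SL_2(\CC)$.  Let $V$ be the space of
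forms of multidegree $(4,4,4,4)$ on $(\PP^1)^4$ that vanish to order at least
$8$ at every point of the diagonal $\mu_1=\mu_2=\mu_3=\mu_4$.  The function
$\mu$ is a local coordinate everywhere on the upper half-plane, so
Lemma~\ref{L:eight} and~\eqref{EQ:off} show that $R$ vanishes to this order at
all points of the diagonal other than the cusps.  By continuity $R\in V$.

The space $V$ is stable under the simultaneous action of $\SL_2(\CC)$.  Consider
a monomial in the $\mu_i$ that occurs in an element of~$V$.  The vanishing at
$(0,0,0,0)$ shows that its total degree is at least~$8$, and the vanishing at
$(\infty,\infty,\infty,\infty)$ shows that its total degree is at most $16-8$.
Thus the diagonal torus of $\SL_2(\CC)$ acts trivially on~$V$.  Its conjugates
generate $\SL_2(\CC)$, so the whole group acts trivially.

Being symmetric and invariant, $R$ is an invariant of degree $4$ of the binary
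quartic with roots~$\mu_i$.  The ring of invariants of binary quartics is
generated by one invariant of degree~$2$, namely~$I$, and one of degree~$3$.
Hence $R=\kappa I^2$ for some constant~$\kappa$.  Finally, Lemma~\ref{L:not}
gives points at which $F$ does not vanish, so $\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
Let $\mathcal A_4$ be the moduli stack of principally polarized abelian
fourfolds over $S=\Spec\ZZ[1/6,\omega]$.  It is smooth of relative
dimension~$10$.  Let $\mathcal T\subset\mathcal A_4$ be the image of the stack
of genus-$4$ curves of compact type under the Torelli morphism.  This image is
closed and irreducible of relative dimension~$9$, and its geometric points are
the Jacobians and the products of Jacobians~\cite[\S 1]{MoonenOort}.  Since
$\mathcal A_4$ is regular, $\mathcal T$ is locally cut out by one equation.

Our construction defines a morphism from $Y(3)^4$, the fourfold product
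over~$S$, to~$\mathcal A_4$.  Let $W$ be the inverse image of~$\mathcal T$, as a
closed set.  Each component of $W$ has codimension at most~$1$.  The fibers of
$Y(3)^4\to S$ are irreducible, and by Lemma~\ref{L:not} none of them is
contained in~$W$.  So $W$ is the closure of its generic fiber.  The same is true
of the zero set of~$I$, since $I$ does not vanish identically on any fiber.  The
two generic fibers agree by Theorem~\ref{T:identity}, and therefore $W$ is the
zero set of~$I$.

Thus over any~$k$, the fourfold $A$ is a Jacobian or a product of Jacobians if
and only if $I=0$.  If $I=0$ and the $\mu_i$ are distinct, then $A$ is
indecomposable by Lemma~\ref{L:decomposable}, so it is the Jacobian of a smooth
curve.  If $I=0$ and the $\mu_i$ are not distinct, then three of them are equal
and $A$ is decomposable, so it is not the Jacobian of a smooth curve.
\end{proof}

\section{Curves with four maps of degree \texorpdfstring{$3$}{3}}
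\label{S:curves}

Three distinct points of $\PP^1$ can be completed to an equianharmonic quadruple
in exactly two ways.  So three of the elliptic curves can be prescribed,
provided that the fourth point is not a cusp.

\begin{corollary}
For any three elliptic curves over~$k$, there is a smooth curve of genus $4$
that has a map of degree $3$ to each of them.
\end{corollary}

\begin{proof}
An elliptic curve $E$ has $24/\#\Aut E$ Hesse parameters.  For $j(E)=0$ they are
$0,-2,-2\omega,-2\omega^2$, which form an equianharmonic quadruple.  This
settles the case in which all three $j$-invariants are~$0$.

Otherwise we may assume that $E_3$ has at least six parameters.  Choose
parameters $\mu_1\ne\mu_2$ for $E_1$ and~$E_2$, and let $\rho$ be a M\"obius
transformation of order $6$ that fixes them.  For $x\ne\mu_1,\mu_2$, both
quadruples $(\mu_1,\mu_2,x,\rho^{\pm1}x)$ are equianharmonic.  The
transformation $\rho^2$ has order $3$ and fixes no cusp, so it cannot permute
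the four cusps.  Hence there are at most three points $x$ for which $\rho^{-1}x$
and $\rho x$ are both cusps.  At most five values of $x$ are excluded in all, so
Theorem~\ref{T:main} applies to some parameter of~$E_3$.
\end{proof}

The fourth point is a rational function of the first three, so the construction
also works over fields that are not algebraically closed.  For an elliptic curve
$E$ over a field~$K$, let $Y_E(3)$ be the twist of $Y(3)$ that classifies
elliptic curves $E'$ together with an isomorphism $E[3]\to E'[3]$ respecting the
Weil pairings.  Its completion $X_E(3)$ has genus $0$ and has a $K$-point, so it
is isomorphic to~$\PP^1_K$.

\begin{corollary}
Let $K$ be a number field, or a finite field of characteristic greater
than~$3$, that contains~$\omega$.  Let $E_1,E_2,E_3$ correspond to three
distinct $K$-points of $Y_E(3)$.  The two points of $X_E(3)$ that complete them
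to an equianharmonic quadruple are $K$-rational.  Suppose one of these points is
not a cusp, and let $E_4$ be the corresponding elliptic curve.  Then there are a
genus-$4$ curve $C$ over $K$ and a character $\chi$ of order at most $2$ such
that $\Jac C$ is $K$-isogenous to
$E_1^\chi\times E_2^\chi\times E_3^\chi\times E_4^\chi$.
\end{corollary}

\begin{proof}
The two points are $K$-rational because the cross-ratios $-\omega$ and
$-\omega^2$ lie in~$K$.  Use the isomorphisms $E[3]\to E_i[3]$ in place of the
markings in~\eqref{EQ:G}.  Then $G$ is Galois-stable, so $A$ and its
polarization are defined over~$K$.  By Theorem~\ref{T:main}, $A$ is
geometrically a Jacobian.  By the form of Torelli's theorem in Serre's appendix
to~\cite{Lauter}, such a variety has a twist by a character of order at most $2$
that is the Jacobian of a curve over~$K$.
\end{proof}

In a four-dimensional family of abelian fourfolds one expects the Jacobians with
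a vanishing even theta constant to depend on two parameters.  In our family they
depend on three.

\begin{theorem}
\label{T:theta}
Over~$\CC$, every uniform $3$-gluing has a vanishing even theta constant.  The
curves of Theorem~\textup{\ref{T:main}} form an irreducible family of
dimension~$3$.  A very general member has exactly one vanishing even theta
constant and has trivial automorphism group.
\end{theorem}

\begin{proof}
The theta constant whose characteristic has all entries equal to $1/2$ is even.
At $Z=\frac13MDM$ it equals
\[
\sum_{n\in(\ZZ+1/2)^4}
 \exp\Bigl(\frac{\pi\sqrt{-1}}{3}\sum_i x_i^2\tau_i+\pi\sqrt{-1}\sum_i n_i\Bigr),
\qquad x=Mn.
\]
Here $x$ runs over the vectors in $(\ZZ+1/2)^4$ such that $2x$ reduces modulo
$3$ to a word of~$T$.  Every word has a zero coordinate, so there is a least
index $i$ for which $3$ divides~$2x_i$.  Changing the sign of this coordinate
defines an involution of the set of vectors~$x$.  It preserves every $x_j^2$,
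and it changes $\sum n_j$ by $-2x_i/3$ times the sum of the $i$th column of~$M$.
The column sums are $3,1,1,-1$, so the change is odd.  The terms therefore
cancel in pairs.

The equianharmonic quadruples form two irreducible threefolds, which are
exchanged by odd permutations.  Permuting the $\mu_i$ does not change~$A$, as we
saw in the proof of Theorem~\ref{T:identity}, so the curves form an irreducible
family.  An abelian variety contains only countably many elliptic subgroups, so
this family has dimension~$3$.

Now fix $\tau_0$ and an equianharmonic quadruple $(\nu_i)$ in~$\CC$, and take
$\mu_i=\mu(\tau_0)+\epsilon\nu_i$, with each $\tau_i$ near~$\tau_0$.  At
$\epsilon=0$ the matrix $Z$ is scalar.  By~\eqref{EQ:off}, each off-diagonal
entry has a simple zero there.  View an even characteristic as a list of four
genus-$1$ characteristics, of which zero, two, or four are odd.  If none is odd,
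the theta constant is nonzero at $\epsilon=0$.  If exactly those in positions
$i$ and $j$ are odd, the heat equation shows that the theta constant is a
nonzero multiple of $Z_{ij}$ plus $O(\epsilon^2)$.  So for small $\epsilon\ne0$
exactly one even theta constant vanishes, and the same is then true of a general
member of the family.  Such a curve is not hyperelliptic, since a hyperelliptic
curve of genus $4$ has ten vanishing even theta constants.

For a very general member, the $E_i$ are pairwise non-isogenous and have no
complex multiplication, because any three of the $\mu_i$ vary independently.
Every automorphism of the polarized variety $A$ then comes from a sign change of
$B$ that preserves~$T$, and the only such sign changes are~$\pm1$.  Since the
curve is not hyperelliptic, Torelli's theorem shows that its automorphism group
is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
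M.~Artebani and I.~Dolgachev,
\emph{The Hesse pencil of plane cubic curves},
Enseign. Math. (2) \textbf{55} (2009), 235--273.

\bibitem{BHLS}
R.~Br\"oker, E.~W. Howe, K.~E. Lauter, and P.~Stevenhagen,
\emph{Genus-$2$ curves and Jacobians with a given number of points},
LMS J. Comput. Math. \textbf{18} (2015), 170--197.

\bibitem{EZ}
M.~Eichler and D.~Zagier,
\emph{The theory of Jacobi forms},
Progr. Math., vol.~55, Birkh\"auser, Boston, 1985.

\bibitem{Freitag}
E.~Freitag,
\emph{Die Irreduzibilit\"at der Schottkyrelation (Bemerkung zu einem Satz von
J.~Igusa)},
Arch. Math. (Basel) \textbf{40} (1983), 255--259.

\bibitem{FreyKani}
G.~Frey and E.~Kani,
\emph{Curves of genus $2$ covering elliptic curves and an arithmetical
application},
Arithmetic algebraic geometry (Texel, 1989), Progr. Math., vol.~89,
Birkh\"auser, Boston, 1991, pp.~153--176.

\bibitem{Howe}
E.~W. Howe,
\emph{Quickly constructing curves of genus $4$ with many points},
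Contemp. Math., vol.~663, Amer. Math. Soc., Providence, RI, 2016, pp.~149--173.

\bibitem{HLP}
E.~W. Howe, F.~Lepr\'evost, and B.~Poonen,
\emph{Large torsion subgroups of split Jacobians of curves of genus two or
three},
Forum Math. \textbf{12} (2000), 315--364.

\bibitem{Igusa}
J.~Igusa,
\emph{On the irreducibility of Schottky's divisor},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 531--545.

\bibitem{Kani}
E.~Kani,
\emph{The number of curves of genus two with elliptic differentials},
J. Reine Angew. Math. \textbf{485} (1997), 93--121.

\bibitem{KatzMazur}
N.~M. Katz and B.~Mazur,
\emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud., vol.~108, Princeton Univ. Press, Princeton, NJ, 1985.

\bibitem{KNRR}
M.~Kirschmer, F.~Narbonne, C.~Ritzenthaler, and D.~Robert,
\emph{Spanning the isogeny class of a power of an elliptic curve},
Math. Comp. \textbf{91} (2022), 401--449; arXiv:2004.08315.

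\bibitem{Lauter}
K.~Lauter,
\emph{Geometric methods for improving the upper bounds on the number of
rational points on algebraic curves over finite fields},
with an appendix by J.-P. Serre,
J. Algebraic Geom. \textbf{10} (2001), 19--36.

\bibitem{Milne}
J.~S. Milne,
\emph{Abelian varieties},
Arithmetic geometry (Storrs, Conn., 1984), Springer, New York, 1986,
pp.~103--150.

\bibitem{MoonenOort}
B.~Moonen and F.~Oort,
\emph{The Torelli locus and special subvarieties},
Handbook of moduli, Vol.~II, Int. Press, Somerville, MA, 2013, pp.~549--594.

\bibitem{Ohashi}
R.~Ohashi,
\emph{Generalized Howe curves of genus $4$, $5$, and $6$ with completely
decomposable Jacobians},
arXiv:2604.18074 (2026).

\bibitem{PaulhusRojas}
J.~Paulhus and A.~M. Rojas,
\emph{Completely decomposable Jacobian varieties in new genera},
Exp. Math. \textbf{26} (2017), 430--445.

\bibitem{Poincare}
H.~Poincar\'e,
\emph{Remarques diverses sur les fonctions ab\'eliennes},
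J. Math. Pures Appl. (5) \textbf{1} (1895), 219--314.

\bibitem{PoorYuen}
C.~Poor and D.~S. Yuen,
\emph{Restriction of Siegel modular forms to modular curves},
Bull. Austral. Math. Soc. \textbf{65} (2002), 239--252.

\end{thebibliography}

\end{document}
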